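\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\calclayout

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\liea}{\mathfrak a}
\newcommand{\lieb}{\mathfrak b}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\lieh}{\mathfrak h}
\newcommand{\liek}{\mathfrak k}
\newcommand{\liep}{\mathfrak p}
\newcommand{\lieq}{\mathfrak q}
\newcommand{\lier}{\mathfrak r}
\newcommand{\lieu}{\mathfrak u}
\newcommand{\inv}{^{-1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\numberwithin{equation}{section}
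\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Closed double cosets and split tori]{Closed real double cosets and split tori:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ and $K$ be symmetric subgroups of a real reductive group $G$, given by involutions which need not commute. A theorem of Helminck and Schwarz, closely related to earlier work of Matsuki, provides finitely many translated tori which together meet every closed double coset $HgK$, each principal double coset meeting just one of them. We give a short proof, compact case included, using only the Cartan decomposition, the inverse function theorem and linear algebra.
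\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $U_\C$ be a connected complex reductive group with maximal compact subgroup $U$ and corresponding Cartan involution $\delta$. Let $G$ be the real form defined by an antiholomorphic involution $\varphi$ with $\varphi(U)=U$. We fix holomorphic involutions $\sigma$ and $\theta$ of $U_\C$ which commute with $\varphi$ and $\delta$ and whose restrictions to the connected center generate a finite group. We also fix open subgroups $H\subset G^\sigma$ and $K\subset G^\theta$ such that
\begin{equation}\label{eqn:components}
G=HG^0K.
\end{equation}
These are the standing hypotheses of Helminck and Schwarz \cite[\S1 and Remark 2.3]{HS}. A superscript $0$ denotes an identity component, while $G_0$, $H_0$ and $K_0$ denote the intersections of $G$, $H$ and $K$ with $U$.

Put $\beta(g)=g\theta(g)\inv$ and $X=\beta(G)$. The group $H$ acts on $X$ by $h*x=hx\theta(h)\inv$, and when $K=G^\theta$ its orbits correspond to the double cosets $HgK$. For $x\in X$ we have the involution $\theta_x=\conj(x)\circ\theta$, where $\conj(x)$ is conjugation by $x$, and the vector space
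$$
\cS_x=\{Y\in\lieg\mid \sigma(Y)=\theta_x(Y)=-Y\}.
$$
The orbit $H*x$ is \emph{principal} if it is closed and the isotropy group $H_x$ acts trivially on $\cS_x$. A \emph{torus} is a connected commutative group of semisimple elements. It is \emph{$(\sigma,\theta_x)$-split} if both involutions act on it by inversion. Fix a maximal $(\sigma,\theta)$-split torus $A_0$ of $G_0$.

The main theorem of \cite{HS} (Theorem 5.6 there) provides points $u_1,\dots,u_s\in A_0$ and $\delta$-stable maximal $(\sigma,\theta_{u_i})$-split tori $A_i$ with two properties:
\begin{itemize}
\item Each closed $H$-orbit in $X$ meets at least one $A_iu_i$.
\item Each principal orbit meets exactly one $A_iu_i$.
\end{itemize}
We give a short proof (Theorem \ref{thm:main} and Corollary \ref{cor:main}). It applies at once to every open subgroup $K$ of $G^\theta$, and the tori it produces satisfy $A_i\cap U\subset A_0$.

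We work in $G$ and apply $\beta$ only at the end. The steps are as follows.
\begin{itemize}
\item A closed double coset contains a point $\exp(Z)v$ with $v\in A_0$, $Z\in\cS_{\beta(v)}$ and $\delta(Z)=-Z$.
\item As $v$ runs over $A_0$, the space $\cS_{\beta(v)}$ takes only finitely many values $V$. For each $V$ one torus $A_V$ suffices: the point $\exp(Z)v$ can be moved into $A_Vv$.
\item The points $v$ giving the same $V$ lie in one coset of a compact group whose identity component is contained in $A_V$. Hence there are only finitely many sets $A_Vv$.
\item The set $A_Vv$ is determined by any principal point on it. Hence it only remains to discard redundant sets.
\end{itemize}

The description of double cosets by translated tori originates with Matsuki \cite[Theorem 3]{Matsuki}, whose proof rests on a Jordan decomposition adapted to the two involutions. Miebach \cite{Miebach} gave a proof using gradient maps, the slice theorem and the isotropy representations of reductive symmetric spaces. The proof in \cite{HS} quotes the moment map theory of \cite{HeinznerSchwarz} and Matsuki's theorem for compact groups. It treats the principal orbits first, obtains finiteness from semialgebraic geometry, and reaches the remaining closed orbits by density. What is different here is that all closed orbits are treated alike and the tori are counted directly, by the second and third steps above. As a result we need no quotient space, slice theorem, Jordan decomposition or density statement, and our proofs use no theorem from these papers.

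Several ingredients are borrowed, although we prove each of them. Minimizing a norm along an orbit is the method of \cite{KempfNess} and \cite{RichardsonSlodowy}. Our function $\rho$ and set $\M$ are those of \cite{HeinznerSchwarz}, \cite{HS} and \cite{Miebach}. Lemma \ref{lem:hunt} is Hunt's argument \cite{Hunt}. Proposition \ref{prop:compact} is due to Hoogenboom \cite{Hoogenboom} for commuting involutions and to Matsuki \cite{Matsuki} in general (see also \cite{HPTT}). Matsuki also uses the joint eigenspaces of $A_0$ and $\sigma\theta$. Tori like our $A_V$ appear in \cite[\S7]{HS}, after the main theorem has been established, and the principle behind the fourth step is used in \cite{HS} as well.

The proof occupies \S\S\ref{sec:minimal}--\ref{sec:main}. The last two sections contain complements and examples on which it does not depend.

\section{Cartan decomposition and minimal points}\label{sec:minimal}

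We realize $U_\C$ as a matrix group in which $U$ consists of the unitary elements, so that $\delta(g)={}^t\bar g\inv$. Let
$$
\lieg=\lieh\oplus\lieq=\liek\oplus\liep=\lieg_0\oplus\lier_0
$$
be the decompositions into the $+1$ and $-1$ eigenspaces of $\sigma$, $\theta$ and $\delta$, respectively. The Cartan decomposition says that $(Z,v)\mapsto\exp(Z)v$ is a diffeomorphism $i\lieu\times U\to U_\C$. It is equivariant for $\varphi$, $\sigma$ and $\theta$. Hence it restricts to a diffeomorphism $\lier_0\times G_0\to G$, and likewise for $H$ and $K$. In particular $H=H_0H^0$, $K=K^0K_0$ and $G^0\cap U=(G_0)^0$, so that \eqref{eqn:components} gives
\begin{equation}\label{eqn:components0}
G_0=H_0(G_0)^0K_0.
\end{equation}

By averaging, choose a negative definite form on the center of $\lieu$ which is invariant under $\sigma$ and $\theta$. Take the direct sum of its complex bilinear extension and the Killing form of $[\lieu_\C,\lieu_\C]$, and let $B$ be the real part of this sum. Then $B$ is invariant under $\Ad U_\C$, $\sigma$, $\theta$ and $\delta$. It is negative definite on $\lieu\supset\lieg_0$ and positive definite on $i\lieu\supset\lier_0$.

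For $g\in G$ set
$$
\cS(g)=\lieq\cap\Ad(g)\liep,\qquad H(g)=H\cap gKg\inv.
$$
Since $\theta_{\beta(g)}=\conj(g)\circ\theta\circ\conj(g)\inv$, we have $\cS(g)=\cS_{\beta(g)}$. The group $H(g)$ acts on $\cS(g)$ by $\Ad$. For $h\in H$, $k\in K$ and $Y\in\cS(g)$ the definitions give
\begin{gather}
\cS(hgk)=\Ad(h)\cS(g),\qquad H(hgk)=hH(g)h\inv,\label{eqn:move}\\
[\cS(g),\cS(g)]\subset\lieh\cap\Ad(g)\liek=\Lie H(g),\label{eqn:bracket}\\
\beta(\exp(Y)g)=\exp(2Y)\beta(g).\label{eqn:beta}
\end{gather}
We call $HgK$ \emph{principal} if it is closed and $H(g)$ acts trivially on $\cS(g)$. By \eqref{eqn:move} this does not depend on the representative $g$.

If $v\in G_0$, then $\cS(v)$ is $\delta$-stable, so it is the direct sum of $\cS^+(v)=\cS(v)\cap\lieg_0$ and $\cS^-(v)=\cS(v)\cap\lier_0$. Define
$$
\M=\{\exp(Z)v\mid v\in G_0,\ Z\in\cS^-(v)\}.
$$
For $h\in H_0$, $k\in K_0$ and $Y\in\lieg$ we have
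\begin{equation}\label{eqn:act}
h\exp(Y)vk=\exp(\Ad(h)Y)\,hvk.
\end{equation}
Thus $H_0\M K_0=\M$ by \eqref{eqn:move}.

\begin{proposition}\label{prop:minimal}
Every closed double coset meets $\M$.
\end{proposition}

\begin{proof}
The function $\rho(\exp(Z)v)=B(Z,Z)$ on $G$ is smooth, nonnegative and proper. So its restriction to our double coset has a minimum, say at $g=\exp(Z)v$. Let $Y\in\lieh\cap\lier_0$ and let $\exp(tY)g=\exp(Z_t)v_t$ be the Cartan decomposition. Multiplying each side on the right by its conjugate transpose gives
$$
\exp(2Z_t)=\exp(tY)\exp(2Z)\exp(tY).
$$
Differentiate at $t=0$ and multiply on the right by $\exp(-2Z)$. By the usual formula for the derivative of $\exp$,
$$
2\int_0^1\Ad(\exp(2rZ))\dot Z\,dr=Y+\Ad(\exp(2Z))Y,\qquad \dot Z=\tfrac{d}{dt}\big|_{t=0}Z_t.
$$
The operators $\Ad(\exp(2rZ))$ preserve $B$ and fix $Z$, so pairing with $Z$ yields $B(\dot Z,Z)=B(Y,Z)$. The left side vanishes by minimality. Thus $Z$ is orthogonal to $\lieh\cap\lier_0$, that is, $Z\in\lieq$.

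The formula $g\inv=\exp(-\Ad(v\inv)Z)v\inv$ shows that $\rho$ is invariant under inversion. Hence $g\inv$ minimizes $\rho$ on $Kg\inv H$, and the same argument gives $\Ad(v\inv)Z\in\liep$. So $Z\in\cS^-(v)$.
\end{proof}

\section{Abelian subspaces and split tori}\label{sec:tori}

An abelian subspace of a subspace $V\subset\lieg$ is maximal abelian exactly when it is its own centralizer in $V$. The Lie algebra $\liea_0$ of $A_0$ is maximal abelian in $\cS^+(e)$, since a larger abelian subspace $\lieb$ would give a larger $(\sigma,\theta)$-split torus $\overline{\exp\lieb}$ in $G_0$.

\begin{lemma}\label{lem:translate}
Let $\liea\subset\lieg$ be abelian, $a\in\exp\liea$ and $g\in G$. Then $\liea$ has the same centralizer in $\cS(ag)$ as in $\cS(g)$. In particular, $\liea_0$ is a maximal abelian subspace of $\cS^+(v)$ for every $v\in A_0$.
\end{lemma}

\begin{proof}
If $Y$ centralizes $\liea$, then $\Ad(ag)\inv Y=\Ad(g)\inv Y$.
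\end{proof}

For $v\in G_0$, the compact group $H_0(v)=H_0\cap vK_0v\inv$ preserves both $\cS^+(v)$ and $\cS^-(v)$.

\begin{lemma}\label{lem:hunt}
Let $v\in G_0$, let $E$ be $\cS^+(v)$ or $\cS^-(v)$, and let $\lieb$ be maximal abelian in $E$.
\begin{enumerate}
\item If $\lieb'\subset E$ is abelian, then $\Ad(h)\lieb'\subset\lieb$ for some $h\in H_0(v)$.
\item $\exp(E)v\subset H_0\exp(\lieb)vK_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $\lieb$ are commuting normal matrices, so $\ad\lieb$ is simultaneously diagonalizable on $\lieu_\C$. Choose $Y\in\lieb$ at which no nonzero weight vanishes. Then $Y$ and $\lieb$ have the same centralizer. Choose $Y'\in\lieb'$ in the same way, and let $h\in H_0(v)$ maximize $B(\Ad(h)Y',Y)$. The element $W=[\Ad(h)Y',Y]$ lies in $\lieg_0$, hence in $\Lie H_0(v)$ by \eqref{eqn:bracket}. Differentiating along $\exp(tW)h$ gives
$$
0=B([W,\Ad(h)Y'],Y)=B(W,W).
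$$
So $W=0$. By the choice of $Y$ and $Y'$, the spaces $\lieb$ and $\Ad(h)\lieb'$ commute, and (1) follows from the maximality of $\lieb$. For (2), apply (1) to each line in $E$ and use \eqref{eqn:act} with $k=v\inv h\inv v\in K_0$.
\end{proof}

\begin{corollary}\label{cor:choice}
Let $v\in A_0$ and $V=\cS(v)$. Then $V$ has a maximal abelian subspace $\liea=\liea^+\oplus\liea^-$ such that $\liea^+\subset\liea_0$ and $\liea^-$ is maximal abelian in $V\cap\lier_0$.
\end{corollary}

\begin{proof}
Take $\liea^-$ maximal abelian in $\cS^-(v)$, and then $\liea^+$ maximal abelian in the centralizer of $\liea^-$ in $\cS^+(v)$. The centralizer of $\liea=\liea^+\oplus\liea^-$ in $V$ is $\delta$-stable and meets $\cS^\pm(v)$ in $\liea^\pm$, so it equals $\liea$. By Lemmas \ref{lem:translate} and \ref{lem:hunt}(1), conjugation by an element of $H_0(v)$ moves $\liea^+$ into $\liea_0$.
\end{proof}

\begin{definition}
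A \emph{Cartan subset} is a set $Av$ where $v\in G_0$, $A=\exp\liea$, and $\liea$ is a maximal abelian subspace of $\cS(v)$ which is $\delta$-stable. It is \emph{standard} if $v\in A_0$ and $A\cap U\subset A_0$.
\end{definition}

Note that $A\cap U=\exp(\liea\cap\lieg_0)$, by uniqueness in the Cartan decomposition.

\begin{lemma}\label{lem:cartan}
Let $Av$ be a Cartan subset.
\begin{enumerate}
\item $A$ is a $\delta$-stable maximal $(\sigma,\theta_{\beta(v)})$-split torus of $G$.
\item If $g\in Av$ and $HgK$ is principal, then $\liea=\cS(g)$, so that $Av=\exp(\cS(g))g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\liea$ is abelian and $\delta$-stable, $\liea$ and $A$ consist of normal matrices. So $A$ is a $\delta$-stable $(\sigma,\theta_{\beta(v)})$-split torus. If $A'\supset A$ is a $(\sigma,\theta_{\beta(v)})$-split torus, then the Lie algebra of the connected group $\overline{A'}$ is an abelian subspace of $\cS(v)$ containing $\liea$. Hence $\overline{A'}=A$, which proves (1).

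In (2), $\liea$ is maximal abelian in $\cS(g)$ by Lemma \ref{lem:translate}. Let $Y\in\liea$ and $W\in\cS(g)$. By \eqref{eqn:bracket}, $[Y,W]$ lies in $\Lie H(g)$, which acts trivially on $\cS(g)$. Thus $[Y,[Y,W]]=0$, and since $\ad Y$ is semisimple, $[Y,W]=0$. So $W$ centralizes $\liea$ and belongs to $\liea$.
\end{proof}

\section{The compact double cosets}\label{sec:compact}

We now apply Lemma \ref{lem:hunt} to $\cS^+(v)$. In the next section we apply it to $\cS^-(v)$.

\begin{proposition}\label{prop:compact}
$G_0=H_0A_0K_0$.
\end{proposition}

\begin{proof}
Let $v\in A_0$ and consider the map
$$
H_0\times\cS^+(v)\times K_0\to G_0,\qquad (h,Y,k)\mapsto h\exp(Y)vk.
$$
Its image lies in $H_0A_0K_0$ by Lemmas \ref{lem:translate} and \ref{lem:hunt}(2). It is a submersion at $(e,0,e)$, because $\cS^+(v)$ is the orthogonal complement of $\Lie H_0+\Ad(v)\Lie K_0$ in $\lieg_0$. So $v$ is an interior point of $H_0A_0K_0$. Translating by $H_0$ and $K_0$, we see that $H_0A_0K_0$ is open in $G_0$. It is also compact, so it contains $(G_0)^0$. Now use \eqref{eqn:components0}.
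\end{proof}

\section{Parameterization of the closed orbits}\label{sec:main}

It remains to see how $\cS(v)$ varies with $v\in A_0$. For a subspace $V$ of $\lieg$, define the compact group
$$
D_V=\{a\in A_0\mid \Ad(a^2)Y=Y\text{ for all }Y\in V\}.
$$

\begin{lemma}\label{lem:finite}
Only finitely many subspaces occur as $\cS(v)$ with $v\in A_0$. If $v,w\in A_0$ and $\cS(v)=\cS(w)=V$, then $w\in D_Vv$.
\end{lemma}

\begin{proof}
Put $\tau=\theta\sigma$. For $v\in A_0$ we have $\beta(v)=v^2$, so
$$
\cS(v)=\{Y\in\lieq\mid \Ad(v^2)\tau(Y)=Y\}.
$$
Since $\tau$ fixes $A_0$ pointwise, it commutes with $\Ad A_0$. All these operators preserve a definite form on $\lieu$, so $\lieu_\C$ has a basis of common eigenvectors. The fixed space of $\Ad(v^2)\tau$ is spanned by a subset of this basis, which proves the first claim. For the second, $\Ad(w^2v^{-2})=(\Ad(w^2)\tau)(\Ad(v^2)\tau)\inv$ is the identity on $V$.
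\end{proof}

\begin{theorem}\label{thm:main}
There are finitely many standard Cartan subsets $A_1v_1,\dots,A_sv_s$ such that each closed double coset $HgK$ meets at least one of them and each principal double coset meets exactly one.
\end{theorem}

\begin{proof}
For each of the finitely many spaces $V$ of Lemma \ref{lem:finite}, choose one subspace $\liea_V$ as in Corollary \ref{cor:choice} and put $A_V=\exp\liea_V$. The conditions on $\liea_V$ involve only $V$. Hence
$$
\mathcal F=\{A_{\cS(v)}v\mid v\in A_0\}
$$
is a family of standard Cartan subsets.

The family $\mathcal F$ is finite. Indeed, $\Lie D_V$ lies in $\liea_0\subset V$ and centralizes $V$, so it lies in $\liea_V$ by maximality. Thus $(D_V)^0\subset A_V$. By Lemma \ref{lem:finite}, the points $v$ with $\cS(v)=V$ therefore give at most $[D_V:(D_V)^0]<\infty$ different sets $A_Vv$.

Every closed double coset meets a member of $\mathcal F$. By Proposition \ref{prop:minimal} it contains a point $\exp(Z)v$ with $v\in G_0$ and $Z\in\cS^-(v)$. By Proposition \ref{prop:compact}, \eqref{eqn:move} and \eqref{eqn:act}, we may take $v\in A_0$. Let $V=\cS(v)$. Since $\liea_V$ contains a maximal abelian subspace of $\cS^-(v)$, Lemma \ref{lem:hunt}(2) gives $\exp(Z)v\in H_0A_VvK_0$.

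Now let $\{A_1v_1,\dots,A_sv_s\}$ be a minimal subfamily of $\mathcal F$ whose union meets every closed double coset. Suppose that a principal double coset contains $g\in A_iv_i$ and $hgk\in A_jv_j$, where $h\in H$ and $k\in K$. By Lemma \ref{lem:cartan}(2) and \eqref{eqn:move},
$$
A_jv_j=\exp(\cS(hgk))\,hgk=h\exp(\cS(g))\,gk=h(A_iv_i)k.
$$
So $A_iv_i$ and $A_jv_j$ meet the same double cosets, and minimality forces $i=j$.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.6]{HS}}]\label{cor:main}
One can find $u_1,\dots,u_s\in A_0$ and $\delta$-stable maximal $(\sigma,\theta_{u_i})$-split tori $A_i$ such that each closed $H$-orbit in $X$ meets $A_iu_i$ for at least one $i$, and each principal orbit does so for exactly one $i$. The tori can be chosen with $A_i\cap U\subset A_0$.
\end{corollary}

\begin{proof}
Apply the theorem with $K=G^\theta$ and put $u_i=\beta(v_i)=v_i^2$. The $A_i$ are tori of the required kind by Lemma \ref{lem:cartan}(1), and $\beta(A_iv_i)=A_iu_i$ by \eqref{eqn:beta}. If $x=\beta(g)$, then $\beta\inv(H*x)=HgK$, $H_x=H(g)$ and $\cS_x=\cS(g)$. So $HgK$ is closed (resp.\ principal) whenever $H*x$ is, and $H*x$ meets $A_iu_i$ if and only if $HgK$ meets $A_iv_i$.
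\end{proof}

\section{Closedness and stratification}\label{sec:complements}

Two further facts from \cite{HS} can be obtained by the same means. The first is the converse of Proposition \ref{prop:minimal}. Cartan subsets lie in $\M$ by Lemma \ref{lem:translate}, so it shows that the $A_iv_i$ meet only closed double cosets. We adapt the classical use of the minimal polynomial for semisimple conjugacy classes \cite[9.2]{Borel}. The decomposition of $\lieg$ in the proof is that of \cite[Lemma 1]{Matsuki}.

\begin{proposition}
If $g\in\M$, then $HgK$ is closed.
\end{proposition}

\begin{proof}
The automorphism $\tau=\theta\sigma$ has finite order on the connected center of $U$, and $(U,U)$ has finite outer automorphism group. So $\tau^m=\conj(c)$ for some $m\geq1$ and $c\in U$. For $f\in G$ and $x=\beta(f)$, put
$$
\tau_x=\conj(x)\circ\tau=\theta_x\sigma,\qquad N(f)=x\tau(x)\cdots\tau^{m-1}(x)\,c.
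$$
Then $\tau_x^m=\conj(N(f))$. Since $\theta=\tau$ on $H$, we have $N(hfk)=hN(f)h\inv$ for $h\in H$ and $k\in K$. If $W\in\cS(f)$, then $\tau_x$ fixes $W$, so $W$ commutes with $N(f)$ and \eqref{eqn:beta} gives
$$
N(\exp(W)f)=\exp(2mW)N(f).
$$
For $g=\exp(Z)v\in\M$ it follows that $N(g)=\exp(2mZ)N(v)$ is a normal matrix. Its minimal polynomial $p$ thus has simple roots.

Now let $f\in\overline{HgK}$ and $x=\beta(f)$. Then $p(N(f))=0$, so $\tau_x^m$, and hence $\tau_x$, is semisimple. Therefore $\lieg$ is the sum of the kernel and the image of $\tau_x-1=(\theta_x-\sigma)\sigma$. The involutions $\sigma$ and $\theta_x$ agree on the kernel, so the kernel lies in $\lieh+\cS(f)$. The image lies in $(1+\sigma)\lieg+(1+\theta_x)\lieg$. Hence
$$
\lieg=\lieh+\cS(f)+\Ad(f)\liek,
$$
and $(h,W,k)\mapsto h\exp(W)fk$ is a submersion $H\times\cS(f)\times K\to G$ at $(e,0,e)$. So every neighborhood of $0$ in $\cS(f)$ contains a $W$ with $\exp(W)f\in HgK$. The commuting matrices $N(f)$ and $\exp(2mW)N(f)$ are then both annihilated by $p$. Thus $\exp(2mW)$ is diagonalizable, and its eigenvalues are quotients of roots of $p$. For small $W$ this forces $W=0$, so $f\in HgK$.
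\end{proof}

From now on let $K=G^\theta$. By \eqref{eqn:beta}, $\beta(\M)$ consists of the points $\exp(Z)u$ with $u\in\beta(G_0)$ and $Z\in\cS_u\cap\lier_0$. This is the Kempf--Ness set of \cite[Proposition 5.1]{HS}. Let $\pi$ denote its projection $\exp(Z)u\mapsto u$. The next result applies in particular to the strata of $A_0$ defined in \cite[\S7]{HS}.

\begin{proposition}\label{prop:strata}
Let $S$ be a connected subset of $A_0$ on which $\dim H_u$ is constant. Then $\cS_u$ does not depend on $u\in S$. Hence $\pi\inv(S)$ is the product $S\times(\cS_u\cap\lier_0)$.
\end{proposition}

\begin{proof}
Write $u=v^2$ with $v\in A_0$. Then $\cS_u$ is the $B$-orthogonal of $\lieh+\Ad(v)\liek$ in $\lieg$, so
$$
\dim\cS_u=\dim\lieg-\dim\lieh-\dim\liek+\dim H_u
$$
is constant on $S$. By Lemma \ref{lem:finite}, $\cS_u$ takes finitely many values $V$ on $S$. Each set $\{u\in S\mid\cS_u=V\}=\{u\in S\mid V\subset\cS_u\}$ is closed in $S$. Since $S$ is connected, there is only one value.
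\end{proof}

\section{Two examples}

\begin{example}
We carry out the construction for the group in \cite[Example 5.9]{HS}. Let $G=\SL(2,\R)$, with $\sigma=\conj\sm100{-1}$ and $\theta=\conj\sm0110$. Then $A_0=\SO(2)$ and $\tau=\conj(r(\pi/2))$, where $r(t)$ is rotation through the angle $t$. Two spaces $V=\cS(r(t))$ occur. If $t\notin\pi/4+(\pi/2)\Z$, then $V=\liea_0$ and $D_V=A_V=A_0$. Otherwise $V=\lieq$, the group $D_V$ has order four, and $A_V=\exp(\R\sm0110)$. Applying $\beta$ to the members of $\mathcal F$ gives the three translated tori $A_0$, $A_\lieq\, r(\pi/2)$ and $A_\lieq\, r(-\pi/2)$ found in \cite{HS}.
\end{example}

\begin{example}
Proposition \ref{prop:strata} gives the first assertion of \cite[Theorem 7.9]{HS}. The second assertion there is that $\beta(\M)/H_0$ is also a product over the image of each stratum in $\beta(G_0)/H_0$. This can fail, although the failure has no effect on \cite[Theorem 5.6]{HS}.

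Regard $L=\GL(2,\C)$ as a real group, let $G=L\times L$, and let $\sigma=\theta$ interchange the factors. Then $X\simeq L$, with $H\simeq L$ acting by conjugation. The Kempf--Ness set consists of the normal matrices, and we take for $A_0$ the diagonal unitary matrices. Those with distinct entries form a connected stratum $S$. Its image $\bar S$ in $\beta(G_0)/H_0$ is the space of unordered pairs of distinct points of a circle, an open M\"obius band. The part of $\beta(\M)/H_0$ over $\bar S$ has fiber $\R^2$. It is the space of unordered pairs of nonzero complex numbers with distinct arguments, which the trace and determinant identify with an open subset of $\C^2$. So it is orientable, whereas $\bar S\times\R^2$ is not.
\end{example}

\end{document}
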